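\documentclass[letterpaper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.3cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbf R}
\newcommand{\C}{\mathbf C}
\newcommand{\Z}{\mathbf Z}
\newcommand{\calB}{\mathcal B}
\newcommand{\calC}{\mathcal C}
\newcommand{\calE}{\mathcal E}
\newcommand{\calH}{\mathcal H}
\newcommand{\calI}{\mathcal I}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\esssup}{ess\,sup}
\renewcommand{\labelenumi}{(\arabic{enumi})}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{hypK}{Hypothesis (K)}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
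\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Hamiltonian identities for systems with long-range coupling:\\ a necessary and sufficient condition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bakker and Scheel proved Noether's theorem for Euler--Lagrange equations on the real line that are coupled through a convolution kernel $K$ with finite first moment. We determine exactly for which kernels the theorem holds, among all symmetric integrable distributions. Translation invariance yields a Hamiltonian for every Lagrangian if and only if $k\widehat K(k)$ lies in a polynomially weighted Besov space $B^1_{\infty,1}$. All symmetries yield conserved quantities if and only if $\widehat K$ lies in such a space. In particular, the Hamiltonian exists for every integrable kernel with monotone tails. For each kernel that violates the first condition, we construct a smooth Lagrangian with two equilibria of different energy that no continuous first integral separates. We also show that stationary fronts join states of equal energy when the symbol is Lipschitz. This can fail for smooth fronts in a scalar Allen--Cahn equation whose kernel has a finite moment of any prescribed order below one.
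\end{abstract}

\paragraph{\footnotesize 2020 Mathematics Subject Classification.}
{\footnotesize Primary: 45G15, 37K06; Secondary: 35C07, 47B35, 42A38.}

\section{Introduction}

Stationary patterns in extended systems are often critical points of an energy. In one space dimension, and for local interactions, the energy can be read as a mechanical action with the spatial variable in the role of time. Symmetries then give quantities that are constant along every pattern, and these decide which states can coexist across an interface. Maxwell's rule, that a stationary front joins states of equal energy, is the simplest instance; see \cite{Gui,Mielke} for much more in this direction. Models of phase separation, neural fields, and dispersive waves lead to energies with nonlocal interactions,
\begin{equation}\label{e:action}
\int L\big(x,u(x),u'(x),K*S(u)(x)\big)\dd x,\qquad u(x)\in\R^d .
\end{equation}
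We ask how far the interaction may reach before the link between symmetries and conserved quantities breaks down.

Bakker and Scheel \cite[Theorem 2.5]{BS} established this link for symmetric kernels with
\begin{equation}\label{e:moment}
\int_\R(1+|r|)\,\|K(r)\|\dd r<\infty .
\end{equation}
Their conserved quantity is the classical one plus the flux carried by all bonds that cross a given point,
\begin{equation}\label{e:quadrant}
\int_{x<0}\int_{y>0}p(x)\cdot K(x-y)q(y)-p(y)\cdot K(x-y)q(x)\dd y\dd x ,
\end{equation}
where $p$ and $q$ are bounded functions determined by $u$ and the symmetry. Condition \eqref{e:moment} makes this integral absolutely convergent. Bakker and van den Berg \cite{BvdB} constructed the related Lyapunov function for exponentially localized kernels that may contain point masses. Heredia and Llosa \cite{HL} derived Noether identities for very general nonlocal Lagrangians, by a formal computation that presupposes convergence of the analogous integrals. For the fractional Laplacian, Hamiltonian identities are known through the extension to a local problem in a half plane \cite{CSM,CS}. These include orders for which the tail of the kernel has no first moment, so decay alone cannot be the right criterion. We know of no earlier necessary condition on the kernel.

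The following examples illustrate the criterion that we find.

\begin{example}[Monotone tails]\label{ex:mono}
Let $K$ be integrable, with entries that are monotone for large $r$, for instance $K(r)=(2+|r|)^{-1}\log^{-2}(2+|r|)$. This kernel has no moment of positive order. Nevertheless every translation invariant Lagrangian has a Hamiltonian. Singularities at the origin, as in the fractional Laplacian, can be added.
\end{example}

\begin{example}[Lattices and oscillating tails]\label{ex:osc}
Let $\alpha>1$ and $\jb r=(1+r^2)^{1/2}$. For the kernels $\sum_{m\in\Z}\jb m^{-\alpha}\delta_m$ and $\jb r^{-\alpha}\cos r$, a Hamiltonian exists for all translation invariant Lagrangians precisely when $\alpha>2$. For $\jb r^{-\alpha}\cos(r^2)$, Noether's theorem holds for every $\alpha>1$ and every symmetry.
\end{example}

\begin{example}[Nonlocal Allen--Cahn]\label{ex:AC}
Consider the scalar equation
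\begin{equation}\label{e:AC}
-\kappa_0u+K*u-W'(u)=0,\qquad \kappa_0=\int K .
\end{equation}
Fronts with a jump can join wells of $W$ of different depth \cite{AFSS,BFRW}. Under \eqref{e:moment}, fronts of class $C^1_b$ cannot, by \cite{BS}. For every $\alpha\in(0,1)$ we find a kernel with finite moment of order $\alpha$, and a potential, for which a smooth front does.
\end{example}

\paragraph{Outline of main results.}
Split a kernel $G$ smoothly into pieces $\eta_jG$ supported where $|r|\sim2^j$. We call $G$ \emph{admissible} if
\[
\sum_{j\geq0}2^j\sup_{k\in\R}\jb k^{-N}\big\|\widehat{\eta_jG}(k)\big\|<\infty\qquad\text{for some }N,
\]
that is, if $\widehat G$ lies in the Besov space $B^1_{\infty,1}$ with a polynomial weight. Our main result, Theorem \ref{t:sharp}, reads informally
\begin{align*}
\text{translation invariance always yields a Hamiltonian}\quad&\Longleftrightarrow\quad K'\text{ is admissible},\\
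\text{every symmetry always yields a conserved quantity}\quad&\Longleftrightarrow\quad K\text{ is admissible}.
\end{align*}

Section \ref{s:noether} proves sufficiency, in a form that contains \cite[Theorem 2.5]{BS} with the same regularity of solutions. Section \ref{s:nec} proves necessity. Divergence of \eqref{e:quadrant} for some $p$ and $q$ is not enough for this, because these functions need not come from a solution, and because another formula might work. We therefore construct, for any given inadmissible kernel, a bounded solution along which the energy or the angular momentum drifts. This rules out every continuous conserved quantity with the classical values on equilibria.

The Besov space enters through an idea of Peller \cite{P82,P07}, who showed that a Hankel matrix defines a bounded bilinear form on bounded sequences exactly when its symbol lies in $B^1_{\infty,1}$. Estimate \eqref{e:block} and the last step of Lemma \ref{l:profiles} are continuous, weighted versions of the two halves of his theorem. We prove both.

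Section \ref{s:fronts} extends the gradient-like structure of traveling-wave equations to admissible $K'$, and proves Maxwell's rule under the weaker assumption that $k\widehat K(k)$ is Lipschitz. Section \ref{s:appl} treats the three examples.

\section{Conserved quantities without moments}\label{s:noether}
We describe the class of equations and then construct the conserved quantities.

\subsection{Setup}
We write $\varphi_xu=u(\cdot+x)$ and $\widehat f(k)=\int e^{-ikx}f(x)\dd x$. For $0\leq N\leq\infty$, the space $C^N_b$ consists of the functions on $\R$ whose derivatives up to order $N$ are continuous and bounded. A sequence converges \emph{boundedly} in $C^N$ if each of these derivatives stays uniformly bounded and converges locally uniformly.

\paragraph{Kernels.}
A \emph{kernel of order at most $M$} is a distribution $G=\sum_{l=0}^M\partial^l\mu_l$, where the $\mu_l$ are finite measures on $\R$ with values in the real $D\times D$ matrices. These are the integrable distributions. They include all sums of an $L^1$ function and a compactly supported distribution. The operator $G*f=\sum_l\mu_l*f^{(l)}$ maps $C_b^{M+N}$ to $C_b^N$ and preserves bounded convergence, so it does not depend on the choice of the $\mu_l$. It also maps $C_c^M$ to $L^1$. We assume the following throughout.

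\begin{hypK}
$K$ is a kernel of order at most $M$, with $K(r)=K(-r)=K(r)^T$.
\end{hypK}

Put $\kappa_0=\widehat K(0)$. The letter $G$ will stand for $K$ or $K'$, with parity $\varsigma=1$ or $\varsigma=-1$, respectively. Set
\[
\beta(p,q)=\int_\R p\cdot G*q\dd x,\qquad \Delta_G(p,q)=p\cdot G*q-\varsigma\,q\cdot G*p .
\]
Then $\beta(p,q)=\varsigma\beta(q,p)$ if one of $p,q$ has compact support.

Fix an even $\zeta\in C_c^\infty((-2,2))$ that equals $1$ on $[-1,1]$ and is nonincreasing on $[0,\infty)$. Let $\zeta_R=\zeta(\cdot/R)$ and $\eta=\zeta-\zeta_{1/2}$. The functions $\eta_0=\zeta$ and $\eta_j=\eta(2^{-j}\cdot)$, $j\geq1$, form a partition of unity. For a tempered distribution $T$ whose Fourier transform is a function, let
\[
|T|_N=\esssup_k\jb k^{-N}\|\widehat T(k)\| .
\]
Multiplying $T$ by $g(\cdot/R)$ convolves $\widehat T$ with $R\widehat g(R\,\cdot)/2\pi$. Since $\jb{k-l}\leq\sqrt2\jb k\jb l$, this gives
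\begin{equation}\label{e:mult}
|g(\cdot/R)T|_N\leq C_{g,N}|T|_N\qquad\text{for }g\in C_c^\infty(\R),\ R\geq1 .
\end{equation}

\begin{definition}[Admissible kernels]
A kernel $G$ is \emph{$N$-admissible} if it has order at most $N$ and
\[
[G]_N:=\sum_{j\geq0}2^j|\eta_jG|_N<\infty .
\]
It is \emph{admissible} if it is $N$-admissible for some $N$.
\end{definition}

Each term is finite once $N$ is at least the order of $G$, so admissibility concerns only the tails. We have $[K]_0\leq2\int(1+|r|)\|K(r)\|\dd r$, so \eqref{e:moment} implies $0$-admissibility. Moreover,
\[
\eta_jK'=(\eta_jK)'-\eta_j'\sum_{|i-j|\leq1}\eta_iK
\]
and \eqref{e:mult} give $[K']_{N+1}\leq C[K]_N$. Hence $K'$ is admissible whenever $K$ is.

\paragraph{Lagrangians and symmetries.}
Let $S:\R^d\to\R^D$ and $L=L(x,u,v,n)$ be of class $C^{M+2}$. Along a function $u$, we evaluate $L$ and its derivatives at $(x,u,u',K*S(u))$ and abbreviate
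\[
s=S(u),\qquad p=\nabla_nL .
\]
We call $u$ \emph{regular} if $u\in C_b^{M+2}$ and $p\in C_b^M$. If $\nabla_vL\equiv0$, we require only $u\in C_b^{M+1}$ and $p\in C_b^M$. For $M=0$ this is the class used in \cite{BS}, where boundedness of $p$ is implicit. The Euler--Lagrange equation of \eqref{e:action} is
\begin{equation}\label{e:EL}
\calE(u):=\nabla_uL-\partial_x\nabla_vL+DS(u)^TK*p=0 .
\end{equation}
For a pair $\xi=(A,\tau)$ of a $d\times d$ matrix and a real number, put $u_\xi=Au+\tau u'$ and $q=DS(u)u_\xi$. We call $\xi$ a \emph{symmetry} if
\begin{equation}\label{e:sym}
\nabla_uL\cdot u_\xi+\nabla_vL\cdot u_\xi'+p\cdot K*q=\tau\frac{\mathrm d}{\mathrm dx}L
\end{equation}
for all regular $u$. Integrated over an arbitrary interval, this is the infinitesimal invariance of the action in \cite[Definition 2.4]{BS}. If $L$ does not depend on $x$, the \emph{translation} $\xi=(0,1)$ is a symmetry by the chain rule.

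\subsection{Green's formula and Noether's theorem}

\begin{lemma}[Green's formula]\label{l:green}
Let $G\in\{K,K'\}$ be $N$-admissible. There is a unique bilinear form $\calB_G$ on $C_b^N(\R,\R^D)$ that is jointly continuous under bounded convergence and satisfies
\begin{equation}\label{e:Bdef}
\calB_G(p,q)=\int_{-\infty}^0\Delta_G(p,q)\dd x\qquad\text{for compactly supported }p,q .
\end{equation}
For all $p,q\in C_b^N$ we have $|\calB_G(p,q)|\leq C\|p\|_{C^N_b}\|q\|_{C^N_b}$ and
\begin{equation}\label{e:green}
\frac{\mathrm d}{\mathrm dx}\calB_G(\varphi_xp,\varphi_xq)=\Delta_G(p,q)(x).
\end{equation}
For constant $p,q$, the value $\calB_G(p,q)$ is $0$ if $G=K$, and $p\cdot\kappa_0q$ if $G=K'$.
\end{lemma}

\begin{proof}
Uniqueness holds because $\zeta_Rp\to p$ boundedly as $R\to\infty$. Let $\beta_j$ be the form $\beta$ with $G$ replaced by $\eta_jG$. Suppose that $a,b\in C^N_b$ are supported in $(-\infty,1]$ and $[-1,\infty)$, respectively. Since $\eta_jG$ is supported in $|r|\leq2^{j+1}$, we have $\beta_j(a,b)=\beta_j(\zeta_Ra,\zeta_Rb)$ for $R=2^{j+2}$. By Plancherel's theorem,
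\begin{equation}\label{e:block}
|\beta_j(a,b)|\leq C|\eta_jG|_N\|\zeta_Ra\|_{L^2}\|\zeta_Rb\|_{H^N}\leq C\,2^j|\eta_jG|_N\|a\|_{C^0_b}\|b\|_{C^N_b}.
\end{equation}
Choose a smooth $\chi$ that equals $1$ on $(-\infty,-1]$ and $0$ on $[1,\infty)$, and define
\[
\calB_G(p,q)=\int(\mathbf 1_{x<0}-\chi)\Delta_G(p,q)\dd x+\sum_{j\geq0}\Big(\beta_j\big(\chi p,(1-\chi)q\big)-\varsigma\beta_j\big(\chi q,(1-\chi)p\big)\Big).
\]
Each term is continuous under bounded convergence, and by \eqref{e:block} the series converges uniformly on bounded subsets of $C_b^N$. This proves continuity and the bound.

For compactly supported $p,q$, the series equals $\int\chi\Delta_G(p,q)\dd x$, because $\beta(\chi p,\chi q)=\varsigma\beta(\chi q,\chi p)$. This gives \eqref{e:Bdef}, and hence
\[
\calB_G(\varphi_{x_2}p,\varphi_{x_2}q)-\calB_G(\varphi_{x_1}p,\varphi_{x_1}q)=\int_{x_1}^{x_2}\Delta_G(p,q)\dd x .
\]
Both sides pass to bounded limits, which proves \eqref{e:green}.

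Finally let $p,q$ be constant. Since $K=K^T$, we have $\Delta_K(\zeta_Rp,\zeta_Rq)=0$ and $\Delta_{K'}(\zeta_Rp,\zeta_Rq)=2\zeta_R\,p\cdot(K*\zeta_R')q$. Writing $K=\sum\partial^l\mu_l$,
\[
\|K*\zeta_R'-\kappa_0\zeta_R'\|_{L^1}\leq\int\|\zeta'(\cdot-r/R)-\zeta'\|_{L^1}\dd|\mu_0|(r)+O(1/R)\to0 .
\]
The last assertion follows from $\int_{-\infty}^02\zeta_R\zeta_R'\dd x=1$.
\end{proof}

\begin{theorem}[Noether]\label{t:noether}
Let $u$ be regular.
\begin{enumerate}
\item Suppose that $K$ is $N$-admissible, $\xi$ is a symmetry, and $p,q\in C_b^N$. Then
\[
\calC_\xi(u)(x):=\nabla_vL\cdot u_\xi-\tau L+\calB_K(\varphi_xp,\varphi_xq)
\]
satisfies $\frac{\mathrm d}{\mathrm dx}\calC_\xi(u)=-\calE(u)\cdot u_\xi$.
\item Suppose that $K'$ is $N$-admissible with $N>M$, that $L$ does not depend on $x$, and that $p,s\in C_b^N$. Then
\[
\calH(u):=\big(\nabla_vL\cdot u'-L-s\cdot K*p\big)\big|_{x=0}+\calB_{K'}(p,s)
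\]
satisfies $\frac{\mathrm d}{\mathrm dx}\calH(\varphi_xu)=-\calE(u)\cdot u'$.
\end{enumerate}
In particular, both quantities are constant along solutions of \eqref{e:EL}.
\end{theorem}

\begin{proof}
By \eqref{e:sym} and the definition of $\calE$,
\[
\frac{\mathrm d}{\mathrm dx}\big(\nabla_vL\cdot u_\xi-\tau L\big)=(\partial_x\nabla_vL-\nabla_uL)\cdot u_\xi-p\cdot K*q=-\calE(u)\cdot u_\xi-\Delta_K(p,q).
\]
Adding \eqref{e:green} proves (1). For the translation, $q=s'$ and $\Delta_K(p,s')=\Delta_{K'}(p,s)-(s\cdot K*p)'$. Therefore
\begin{equation}\label{e:local}
\frac{\mathrm d}{\mathrm dx}\big(\nabla_vL\cdot u'-L-s\cdot K*p\big)=-\calE(u)\cdot u'-\Delta_{K'}(p,s).
\end{equation}
This identity does not use admissibility. Adding \eqref{e:green} with $G=K'$ proves (2).
\end{proof}

\begin{remark}
Under \eqref{e:moment}, the uniqueness in Lemma \ref{l:green} identifies $\calB_K$ with \eqref{e:quadrant}. Part (1) with $M=N=0$ then reduces to \cite[Theorem 2.5]{BS}.
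\end{remark}

\section{Necessity of the condition}\label{s:nec}
We first say what it means for Noether's theorem to hold, without reference to a formula, and state the main result. Its proof occupies the rest of the section.

\subsection{First integrals}
A \emph{smooth system} with kernel $K$ consists of a dimension $d$ and $C^\infty$ maps $S$ and $L=L(u,v,n)$, with no dependence on $x$. In such a system every $u\in C_b^\infty$ is regular, and $s$, $p$, $q$ depend continuously on $u$ under bounded convergence in $C^\infty$.

\begin{definition}[Noether integrals]
A \emph{first integral} of a smooth system is a real function on the set of $C_b^\infty$ solutions of \eqref{e:EL} that is shift invariant and continuous under bounded convergence in $C^\infty$. It is a \emph{Noether integral} for the symmetry $\xi=(A,\tau)$ if, on every constant solution $a$, it takes the classical value
\[
c_\xi(a):=\big(\nabla_vL\cdot Aa-\tau L\big)\big(a,0,\kappa_0S(a)\big).
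\]
\end{definition}

Continuity is what allows one to compare a solution with its limits at $x=\pm\infty$. Without it, one could assign an arbitrary value to each orbit.

To include phase rotations, we also allow $S$ to take values in $\C^D$, as in nonlinear Schr\"odinger equations. We identify $\C^D$ with $\R^{2D}$ and use the real inner product, so that the kernel becomes $K\oplus K$.

\begin{theorem}[Sharp form of Noether's theorem]\label{t:sharp}
Assume Hypothesis (K).
\begin{enumerate}
\item The translation has a Noether integral in every smooth system with kernel $K$ if and only if $K'$ is admissible.
\item Every symmetry of every smooth system with kernel $K\oplus K$ has a Noether integral if and only if $K$ is admissible.
\end{enumerate}
When either condition fails, there is a counterexample with $d=14$ and $\nabla_v^2L\equiv I$. It has two constant solutions on which $c_\xi$ differs but every first integral agrees. Here $\xi$ is the translation in case (1), and the translation or a rotation in case (2).
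\end{theorem}

For a scalar kernel we may pad $S$ with zeros and use the kernel $KI_d$, so that $D=d$ as in \cite{BS}.

Sufficiency is already proved. By Theorem \ref{t:noether} and Lemma \ref{l:green}, the functions $\calH$ and $u\mapsto\calC_\xi(u)(0)$ are first integrals with the required values on constants. For the rest of this section we assume that $G$ is \emph{not} admissible, where $G=K'$ in case (1) and $G=K$ in case (2).

\subsection{Reduction to two profiles}
We show that the lack of admissibility is detected by trains of pulses with only two shapes. For $\psi_1,\psi_2\in C_c^\infty(\R,\R^D)$ let
\[
\Lambda(\psi_1,\psi_2)=\sup_\varepsilon\Big|\sum_{m<0\leq m'}\varepsilon_m\varepsilon_{m'}\,\beta\big(\psi_1(\cdot-m),\psi_2(\cdot-m')\big)\Big| ,
\]
where $\varepsilon:\Z\to\{0,\pm1\}$ runs over finitely supported sequences. The coefficients depend only on $m-m'$. They form a summable sequence in this variable, because $G*\psi_2\in L^1$.

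\begin{lemma}\label{l:profiles}
There exist $\psi_1,\psi_2\in C_c^\infty((0,1),\R^D)$ with $\Lambda(\psi_1,\psi_2)=\infty$.
\end{lemma}

\begin{proof}
We assume that $\Lambda$ is finite on all such pairs and deduce that $G$ is admissible.

\emph{Step 1: arbitrary profiles.} The function $\Lambda$ is subadditive in each argument and invariant under a common translation of both. Translating one argument by an integer adds or removes finitely many summable rows or columns, so it does not affect finiteness. If $\psi_1,\psi_2$ are supported in intervals of length $1/4$, a common translation moves both intervals off $\Z$, and integer translations then move them into $(0,1)$. By a partition of unity, $\Lambda$ is finite on all pairs in $C_c^\infty(\R,\R^D)$.

The sum defining $\Lambda$ is affine in each $\varepsilon_m$, so we may allow $\varepsilon_m\in[-1,1]$. For the rest of this proof we extend $\beta$ complex bilinearly, and allow complex profiles and complex $|\varepsilon_m|\leq1$. Splitting into real and imaginary parts shows that $\Lambda$ remains finite.

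\emph{Step 2: a uniform bound.} Let $\mathcal Y$ be the Fr\'echet space of smooth $\C^D$-valued functions supported in $[-1,1]$. On $\mathcal Y\times\mathcal Y$, the function $\Lambda$ is finite and lower semicontinuous. By Baire's theorem it is bounded on an open set. Being a seminorm in each argument, it is then bounded near $(0,0)$. Thus
\begin{equation}\label{e:baire}
\Lambda(\psi_1,\psi_2)\leq C\|\psi_1\|_{C_b^{N_0}}\|\psi_2\|_{C_b^{N_0}}\qquad\text{on }\mathcal Y\times\mathcal Y,
\end{equation}
for some $N_0>M$. Put $N=N_0+2$.

\emph{Step 3: arbitrary test functions.} Take $\vartheta\in C_c^\infty((-1,1))$ with $\sum_m\vartheta(x-m)^2=1$. Let $\psi^{l,\nu}(x)=\vartheta(x)e^{i\pi lx}\mathbf e_\nu$ for $l\in\Z$ and $1\leq\nu\leq D$. Given $a\in C_c^\infty((-\infty,-1),\C^D)$, expand each $\vartheta\,a(\cdot+m)$ in a Fourier series on $[-1,1]$. This gives
\[
a=\sum_{l,\nu}\sum_{m<0}c^{l,\nu}_m\psi^{l,\nu}(\cdot-m),\qquad|c_m^{l,\nu}|\leq C\jb l^{-N}\|a\|_{C^N_b},
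\]
where only finitely many $m$ occur and the series converges in $C^\infty$. A function $b\in C_c^\infty((1,\infty),\C^D)$ has a similar expansion with $m>0$. Since $\|\psi^{l,\nu}\|_{C_b^{N_0}}\leq C\jb l^{N-2}$, summing \eqref{e:baire} gives
\begin{equation}\label{e:hankel}
|\beta(a,b)|\leq C\|a\|_{C^N_b}\|b\|_{C^N_b}.
\end{equation}

\emph{Step 4: wave packets.} Choose $\gamma\in C_c^\infty((-2,-1/8))$, nonnegative, and positive on $[-1,-1/4]$. Then $\gamma*\gamma>0$ on $[-2,-1/2]$. For $j\geq3$, arbitrary $k_j\in\R$, and unit vectors $v_j,w_j\in\C^D$, set
\[
a_j(x)=\jb{k_j}^{-N}e^{-ik_jx}\gamma(2^{-j}x)v_j,\qquad b_j(x)=\jb{k_j}^{-N}e^{ik_jx}\gamma(-2^{-j}x)w_j .
\]
With $G_j=(\gamma*\gamma)(2^{-j}\cdot)\,G$, we compute
\[
\beta(a_j,b_j)=2^j\jb{k_j}^{-2N}v_j^T\widehat{G_j}(k_j)w_j .
\]
Choose $v_j,w_j$ so that $v_j^T\widehat{G_j}(k_j)w_j=\|\widehat{G_j}(k_j)\|$. The supports have bounded overlap, so all finite sums $a=\sum\varepsilon_ja_j$ and $b=\sum\varepsilon_jb_j$ with $\varepsilon_j=\pm1$ are bounded in $C_b^N$, uniformly in all choices. The average of $\beta(a,b)$ over the signs is $\sum\beta(a_j,b_j)$. Applying \eqref{e:hankel} and taking the supremum over the $k_j$, we obtain
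\[
\sum_{j\geq3}2^j|G_j|_{2N}<\infty .
\]
Now $\eta\mathbf 1_{r<0}=g\cdot(\gamma*\gamma)$ for some $g\in C_c^\infty$. By \eqref{e:mult} and the parity of $G$, we have $|\eta_jG|_{2N}\leq C|G_j|_{2N}$. Hence $G$ is $2N$-admissible.
\end{proof}

\subsection{Pulse trains with bounded flux}
The unbounded quantity in Lemma \ref{l:profiles} will become a component of the solution, and solutions have to be bounded. We therefore thin out the pulse trains, trading a large flux for a flux of order one across long empty gaps.

Let $f_0=0$. Let $f_1,\dots,f_4$ be $\pm\psi_1,\pm\psi_2$ in case (1), and $\pm i\psi_1,\pm\psi_2$ in case (2). A \emph{word} is a map $\omega:\Z\to\{0,\dots,4\}$ whose support is bounded below. Its \emph{signal} and its \emph{flux} are
\[
s_\omega=\sum_mf_{\omega_m}(\cdot-m),\qquad J_\omega(x)=\int_{-\infty}^x\big(s_\omega'\cdot K*s_\omega,\ is_\omega\cdot K*s_\omega\big)\dd x'\in\R^2 .
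\]
The dot is again the real inner product. In case (1) the signal is real, so the second component of $J_\omega$ vanishes.

\begin{lemma}\label{l:word}
There exist a word $\omega$, integers $l_k$, and $h^*\in\R^2\setminus\{0\}$ such that
\[
J_\omega\in C_b^\infty,\qquad\dist(l_k,\supp\omega)\to\infty,\qquad J_\omega(l_k)\to h^* .
\]
\end{lemma}

\begin{proof}
Write $s_m=f_{\omega_m}(\cdot-m)$ and $T_{mm'}=\int(s_m'\cdot K*s_{m'},\,is_m\cdot K*s_{m'})\dd x$. Differentiation and multiplication by $i$ are skew-symmetric and commute with $K*$, so $T_{mm'}=-T_{m'm}$. Also $|T_{mm'}|\leq t_{m-m'}$ for a sequence $t\in\ell^1(\Z)$ that does not depend on the word. By antisymmetry,
\begin{equation}\label{e:flux}
J_\omega(l)=\sum_{m<l}\sum_{m'}T_{mm'}=\sum_{m<l\leq m'}T_{mm'},\qquad l\in\Z .
\end{equation}
Erasing one letter, that is, replacing one $\omega_m$ by $0$, changes each $J_\omega(l)$ by at most $\|t\|_{\ell^1}$.

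Consider a finite word with pulses $\varepsilon_m\psi_1$ (in case (2), $\varepsilon_mi\psi_1$) at the sites $m<0$, and $\varepsilon_m\psi_2$ at the sites $m\geq0$. Up to sign, the first component of $J_\omega(0)$ (in case (2), the second) is the sum in the definition of $\Lambda$. Hence $J_\omega(0)$ is unbounded on finite words.

Fix $k\geq2$, and call a word \emph{$k$-sparse} if distinct points of its support are at least $k$ apart. Split \eqref{e:flux} with $l=0$ according to the residues of $m$ and $m'$ modulo $k$. This writes $J_\omega(0)$ as the sum of the fluxes at $0$ of $k^2$ words, each of which becomes $k$-sparse after erasing at most one letter. Therefore $\Phi(\omega):=\max_{l\in\Z}|J_\omega(l)|$ is unbounded on finite $k$-sparse words. Start from such a word with $\Phi\geq1$, erase its letters one at a time, and stop just before $\Phi$ first drops below $1$. We obtain a finite $k$-sparse word $\omega^k$ with
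\[
1\leq\Phi(\omega^k)\leq1+\|t\|_{\ell^1}.
\]

Translate $\omega^2,\omega^3,\dots$ so that they follow each other from left to right. Place $\omega^k$ so far out that $\sum t_{m-m'}\leq2^{-k-1}$, where $m$ runs over the supports of the earlier words and $m'$ over $\supp\omega^k$. Let $\omega=\sum_k\omega^k$. By \eqref{e:flux},
\[
\Big|J_\omega(l)-\sum_kJ_{\omega^k}(l)\Big|\leq\frac14\qquad\text{for all }l\in\Z,
\]
and at most one term of the sum is nonzero. Since $J_\omega'\in C_b^\infty$, it follows that $J_\omega\in C_b^\infty$.

The maximum $\Phi(\omega^k)$ is attained at some $l$ with $m<l\leq m'$, where $m,m'$ are consecutive points of $\supp\omega^k$. The signal vanishes on $[m+1,m']$, so $J_\omega$ is constant there, with norm at least $3/4$. This interval has length at least $k-1$. Let $l_k$ be an integer nearest to its midpoint, and pass to a subsequence along which $J_\omega(l_k)$ converges.
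\end{proof}

\subsection{Construction of the Lagrangian}
Fix $\omega$, $l_k$, $h^*$ as in Lemma \ref{l:word}, and write $s=s_\omega$ and $J=(J_1,J_2)=J_\omega$. We combine three standard devices. A horseshoe near the anti-integrable limit \cite{AA} produces the signal. Its cotangent lift stores the flux in the momenta, where it does not disturb the signal. A square as in Ma\~n\'e's Lagrangians \cite{Mane} makes $L$ convex in $v$.

\paragraph{Generating the signal.}
We use coordinates
\[
Z=(z,w,y,\rho)\in\C\times\C\times\R^2\times\R=\R^7,\qquad z=|z|e^{2\pi i\theta},\quad w=|w|e^{i\sigma}.
\]
Choose $\delta>0$ such that all $f_a$ are supported in $(\delta,1)$. Let $b_1\in C_c^\infty((0,\delta/2))$ and $b_2\in C_c^\infty((\delta/2,\delta))$ have integrals $1$ and $\pi/2$. As functions of $\theta$, the $f_a$ and $b_1,b_2$ are extended with period one. Take $g\in C_c^\infty((-\frac12,\frac12))$ with $g=1$ on $[-\frac13,\frac13]$, and put $Q(t)=40\sum_{a=0}^4(t-a)g(t-a)$. Define smooth maps on $\R^7$ by
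\begin{align*}
F(Z)&=\Big(2\pi iz,\ 0,\ g(|z|-1)\big[b_1(\theta)(0,-Q(y_1))+b_2(\theta)(-y_2,y_1)\big],\ \rho\Big),\\
S(Z)&=g(|w|-1)e^{i\sigma}\;g(|z|-1)\sum_{a=0}^4g(y_1-a)f_a(\theta).
\end{align*}
In case (1) we omit the factor $g(|w|-1)e^{i\sigma}$, so that $S$ takes values in $\R^D$. In both cases $S=0$ for $|y_1|<1/2$.

Consider $Z'=F(Z)$ with $z=e^{2\pi ix}$. On $[m,m+\delta]$ the variable $y$ undergoes a shear and then a quarter turn, with the combined effect $(y_1,y_2)\mapsto(Q(y_1)-y_2,y_1)$. On $[m+\delta,m+1]$ it is constant. The linear equation
\[
Y_m=\omega_m+\tfrac1{40}(Y_{m+1}+Y_{m-1}),\qquad m\in\Z,
\]
has a bounded solution given by a Neumann series, and
\begin{equation}\label{e:Y}
|Y_m|\leq5\cdot20^{-\dist(m,\supp\omega)},\qquad|Y_m-\omega_m|\leq\tfrac14 .
\end{equation}
Hence $Q(Y_m)=Y_{m+1}+Y_{m-1}$. We obtain a bounded solution $Z(x)=(e^{2\pi ix},1,y(x),0)$ with $y=(Y_m,Y_{m-1})$ on $[m+\delta,m+1]$.

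For $x\in[m,m+1]$, the map $S$ coincides near $Z(x)$ with $e^{i\sigma}f_{\omega_m}(\theta)$, or with $f_{\omega_m}(\theta)$ in case (1). For $x\geq m+\delta$ this follows from \eqref{e:Y}, and for $x\leq m+\delta$ all $f_a$ vanish near $\theta=x$. Consequently,
\begin{equation}\label{e:force}
S(Z(x))=s(x),\qquad DS(Z)^TK*s=J_1'\nabla\theta(Z)+J_2'\nabla\sigma(Z).
\end{equation}

\paragraph{The Lagrangian.}
For $u=(Z,\lambda)\in\R^7\times\R^7$ put
\[
H_0(u)=\lambda\cdot F(Z),\qquad P(u)=\lambda_w\cdot iw,
\]
where $\lambda_w$ is the component of $\lambda$ that corresponds to $w$. Choose a smooth $\Xi:\R^2\to\R$ with $\Xi(h)=h_1$ near $0$ and $\Xi(h)=h_1-h_1^*$ near $h^*$. Let
\[
H=H_0-\rho^2\,\Xi(H_0,P).
\]
On the set where $\rho=0$, and also on the set where $(H_0,P)\in\{0,h^*\}$, we then have
\begin{equation}\label{e:gradH}
H=H_0,\qquad\nabla H=(1-\rho^2)\nabla H_0 .
\end{equation}
With $X(u,n)=\big(\nabla_\lambda H,\,-\nabla_ZH+DS(Z)^Tn\big)$ and $v=(v_Z,v_\lambda)$, define
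\begin{equation}\label{e:L}
L(u,v,n)=\tfrac12|v-X(u,n)|^2+\lambda\cdot v_Z-H(u)+\tfrac12S(Z)\cdot n .
\end{equation}
This is a smooth system with $d=14$ and $\nabla_v^2L=I$. Suppose that $u\in C_b^\infty$ solves
\begin{equation}\label{e:first}
u'=X\big(u,K*S(Z)\big).
\end{equation}
Then all first derivatives of the square in \eqref{e:L} vanish along $u$. Therefore $p=\frac12S(Z)$, $\nabla_vL=(\lambda,0)$, and
\[
\calE(u)=\big(-\lambda'-\nabla_ZH+DS(Z)^TK*S(Z),\ Z'-\nabla_\lambda H\big)=0 .
\]
So every $C_b^\infty$ solution of \eqref{e:first} solves the Euler--Lagrange equation.

Multiplying $w$ and $\lambda_w$ by $e^{it}$ is an orthogonal map that preserves $H_0$, $P$, and $H$. It fixes $S$ in case (1). In case (2) it multiplies $S$, and hence $K*S$, by $e^{it}$. In both cases $X$ is equivariant and $L$ is invariant, so this rotation is a symmetry. At a constant solution $a$ of \eqref{e:first} with $S=0$, the classical values are
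\begin{equation}\label{e:values}
c_\xi(a)=H(a)\quad\text{for the translation},\qquad c_\xi(a)=P(a)\quad\text{for the rotation}.
\end{equation}

\begin{proof}[Proof of necessity in Theorem \ref{t:sharp}]
Where $z,w\neq0$, we have $\nabla\theta\cdot F=1$ and $\nabla\sigma\cdot F=0$. Differentiating these identities shows the following. Along any solution of $Z'=F(Z)$ in this region, and for any smooth $j:\R\to\R^2$, the function $\lambda=j_1\nabla\theta(Z)+j_2\nabla\sigma(Z)$ satisfies
\begin{equation}\label{e:lift}
\lambda'+DF(Z)^T\lambda=j_1'\nabla\theta(Z)+j_2'\nabla\sigma(Z),\qquad(H_0,P)=j .
\end{equation}
We call $(Z,\lambda)$ the \emph{lift of $Z$ by $j$}, and use it to construct three kinds of solutions.

\emph{Periodic solutions.} For $h\in\{0,h^*\}$, let $\pi_h$ be the lift of $(e^{2\pi ix},1,0,0)$ by the constant $h$. By \eqref{e:gradH} and \eqref{e:lift}, it solves \eqref{e:first}, with $S\equiv0$ along it.

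\emph{A drifting solution.} Let $u$ be the lift by $J$ of the solution $Z$ in \eqref{e:force}. It lies in $C_b^\infty$ by Lemma \ref{l:word}. Since $\rho=0$ along it, \eqref{e:force}, \eqref{e:gradH}, and \eqref{e:lift} show that it solves \eqref{e:first}. The flux $J$ vanishes near $-\infty$ and is constant on the gaps of the word. By \eqref{e:Y}, $y$ is small far from $\supp\omega$. Hence, as the integer $k$ tends to infinity,
\[
\varphi_{-k}u\to\pi_0,\qquad\varphi_{l_k}u\to\pi_{h^*}
\]
locally uniformly. Since $u\in C_b^\infty$, the convergence is bounded convergence in $C^\infty$.

\emph{Connections to equilibria.} For $h\in\{0,h^*\}$, let $\pi_h^+$ be the lift of $(e^{2\pi ix},1,0,e^x)$ by $h$. It is an orbit of the Hamiltonian vector field of $H_0$, along which $S=0$ and $(H_0,P)=h$. The function $T(x)=-\frac12\log(1+e^{-2x})$ is negative and solves $T'=1-e^{2T}$. By \eqref{e:gradH}, $u_h=\pi_h^+\circ T$ is a $C_b^\infty$ solution of \eqref{e:first}, and $a_h=\pi_h^+(0)$ is a constant solution. We have $T(x)-x\to0$ as $x\to-\infty$ and $T(x)\to0$ as $x\to\infty$. Therefore, boundedly in $C^\infty$,
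\[
\varphi_{-k}u_h\to\pi_h,\qquad\varphi_ku_h\to a_h .
\]

Every first integral $\calI$ now satisfies
\[
\calI(a_0)=\calI(u_0)=\calI(\pi_0)=\calI(u)=\calI(\pi_{h^*})=\calI(u_{h^*})=\calI(a_{h^*}).
\]
On the other hand, the pair of classical values \eqref{e:values} is $0$ at $a_0$ and $h^*\neq0$ at $a_{h^*}$. So the translation or the rotation has no Noether integral. In case (1) we have $h_2^*=0$, and it is the translation.
\end{proof}

\section{Traveling waves and stationary fronts}\label{s:fronts}
We draw two consequences of the identities in Section \ref{s:noether}, for smooth systems.

\subsection{Lyapunov functions}
The following extends the gradient-like structure of \cite[Theorem 4.3]{BS}, for smooth solutions, to the larger class of kernels.

\begin{corollary}[Gradient-like behavior]
Let $K'$ be admissible, $c\neq0$, and let $\Gamma(u)$ be continuous and positive definite. Suppose that $u\in C_b^\infty$ solves $\calE(u)=c\,\Gamma(u)u'$. Then all locally uniform limit points of $\varphi_xu$ as $x\to\pm\infty$ are constant. Unless $u$ is constant, no limit point occurs at both ends.
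\end{corollary}

\begin{proof}
By Theorem \ref{t:noether}, $\frac{\mathrm d}{\mathrm dx}\calH(\varphi_xu)=-c\,u'\cdot\Gamma(u)u'$. By Lemma \ref{l:green}, $\calH(\varphi_xu)$ is bounded. Thus $u'\in L^2$, and $u'\to0$ at $\pm\infty$ because $u''$ is bounded. If $u'\not\equiv0$, the limits of $\calH(\varphi_xu)$ at the two ends differ. By continuity, these are the values of $\calH$ on the limit points.
\end{proof}

\subsection{Maxwell's rule}
The drifting solution of Section \ref{s:nec} does not converge as $x\to\infty$. For solutions that converge at both ends, less than admissibility is needed.

\begin{theorem}[Equal energies]\label{t:maxwell}
Suppose that $k\widehat K(k)$ is locally Lipschitz, with derivative bounded by $C\jb k^N$. If $u\in C_b^\infty$ solves \eqref{e:EL} and $u(x)\to a_\pm$ as $x\to\pm\infty$, then
\[
L\big(a_-,0,\kappa_0S(a_-)\big)=L\big(a_+,0,\kappa_0S(a_+)\big).
\]
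\end{theorem}

\begin{proof}
Let $G=K'$, so that the assumption reads $|rG|_N<\infty$. By \eqref{e:mult}, applied with $g=\zeta$ and with $g(r)=\eta(r)/r$,
\begin{equation}\label{e:lip}
|r\zeta_RG|_N\leq C\quad(R\geq1),\qquad|\eta_jG|_N\leq C2^{-j}\quad(j\geq1).
\end{equation}
For $R=2^m$, $m\geq0$, and arbitrary $p,s\in C_b^\infty$, let $I_R(p,s)=\int\zeta_R\Delta_G(p,s)\dd x$. We claim that
\begin{equation}\label{e:IR}
|I_R(p,s)|\leq C\|p\|_{C_b^N}\|s\|_{C_b^N}\qquad\text{uniformly in }R .
\end{equation}
Normalize both norms to one and write $G=G^R+\sum_{j>m}\eta_jG$, with $G^R=\zeta_RG$. As in \eqref{e:block}, the piece $\eta_jG$ contributes at most $C2^{-j}(R2^j)^{1/2}$, and the sum over $j>m$ is bounded. In the contribution of $G^R$ we may replace $p,s$ by $\tilde p=\zeta_{4R}p$ and $\tilde s=\zeta_{4R}s$. Since $G^R$ is odd, this contribution is
\[
\int\tilde p\cdot\big[\zeta_R\,(G^R*\tilde s)-G^R*(\zeta_R\tilde s)\big]\dd x .
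\]
The Fourier transform of the bracket is
\[
\frac1{2\pi}\int\widehat{\zeta_R}(k-l)\big(\widehat{G^R}(l)-\widehat{G^R}(k)\big)\widehat{\tilde s}(l)\dd l .
\]
By \eqref{e:lip}, the difference of symbols is at most $C|k-l|\jb{k-l}^N\jb l^N$. Young's inequality bounds the $L^2$ norm of the bracket by $CR^{-1}\|\tilde s\|_{H^N}\leq CR^{-1/2}$. Since $\|\tilde p\|_{L^2}\leq CR^{1/2}$, this proves \eqref{e:IR}.

If $p'$ and $s'$ have compact support, then $\Delta_G(p,s)=p\cdot K*s'+s\cdot K*p'$ is integrable, with the same integral as $(s\cdot K*p)'$. Hence
\begin{equation}\label{e:IRlim}
\lim_{R\to\infty}I_R(p,s)=s\cdot\kappa_0p\,\Big|_{-\infty}^{\infty}.
\end{equation}
If a function in $C_b^\infty$ has limits at $\pm\infty$, all its derivatives tend to zero there, so it is a $C_b^N$ limit of smooth functions with compactly supported derivative. By \eqref{e:IR}, formula \eqref{e:IRlim} therefore holds for the functions $p,s$ associated with $u$. On the other hand, testing \eqref{e:local} with $\zeta_R$ gives
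\[
I_R(p,s)=\int\zeta_R'\big(\nabla_vL\cdot u'-L-s\cdot K*p\big)\dd x\longrightarrow\big(L+s\cdot\kappa_0p\big)\Big|_{-\infty}^\infty .
\]
Comparing the two limits proves the theorem.
\end{proof}

\section{Applications}\label{s:appl}
We return to Examples \ref{ex:mono}--\ref{ex:AC}.

\subsection{Monotone tails and the fractional Laplacian}
If $f$ is integrable and monotone on $[r_0,\infty)$, with $r_0>0$, integration by parts gives
\[
\int_{(r_0,\infty)}r\dd|f'|\leq r_0|f(r_0)|+\int_{r_0}^\infty|f|\dd r .
\]
Suppose that the entries of $K$ are integrable and monotone for large $r$. Then, outside a compact set, $K'$ is a measure with finite first moment, and so $K'$ is $(M+1)$-admissible. For $K\in L^1$, Theorem \ref{t:noether}(2) applies with $N=1$. It requires only $L,S\in C^2$ and $u\in C_b^2$, or $u\in C_b^1$ if $\nabla_vL\equiv0$.

Rotations behave differently. If a scalar kernel has one sign for large $|r|$, evaluating $\widehat{\eta_jK}$ at $k=0$ shows that $K$ is admissible exactly when its tail has a finite first moment. Take $(-\partial_x^2)^\alpha$ with $0<\alpha<1$, whose kernel is a multiple of $|r|^{-1-2\alpha}$ away from the origin. The Hamiltonian exists for every $\alpha$, in agreement with \cite{CS}. Noether's theorem holds for all symmetries if and only if $\alpha>1/2$.

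\subsection{Lattices and oscillating tails}
Let $K$ be a scalar finite measure with $\cos(k_0r)K\geq0$ for some $k_0\neq0$. We have
\[
\widehat{\eta_jK'}(k_0)=ik_0\int\eta_j(r)\cos(k_0r)\dd K(r)-\widehat{\eta_j'K}(k_0),\qquad\sum_j2^j\big|\widehat{\eta_j'K}(k_0)\big|\leq C|K|(\R).
\]
Admissibility of $K'$ thus forces $\int|r|\cos(k_0r)\dd K(r)<\infty$. With $k_0=2\pi$, we find that for nonnegative kernels supported on $\Z$ the first moment is necessary as well as sufficient. With $k_0=1$, we find the threshold $\alpha>2$ for $\jb r^{-\alpha}\cos r$. At $\alpha=2$ the symbol is $\frac\pi2(e^{-|k-1|}+e^{-|k+1|})$, and Theorem \ref{t:maxwell} applies. For this kernel Maxwell's rule holds in every smooth system, although some of them have no Hamiltonian.

For $K=\jb r^{-\alpha}\cos(r^2)$, the integrals of $e^{i(\pm r^2-kr)}$ over intervals are bounded uniformly in the interval and in $k$. Integration by parts gives
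\[
|\eta_jK|_0\leq C\big\|(\eta_j\jb r^{-\alpha})'\big\|_{L^1}\leq C2^{-\alpha j}.
\]
Hence $K$ is $0$-admissible for all $\alpha>1$, whereas \eqref{e:moment} requires $\alpha>2$.

\subsection{Smooth pinned fronts in the Allen--Cahn equation}
We show that no lower moment can replace \eqref{e:moment}, even for the scalar equation \eqref{e:AC}. We use Salem's theorem \cite{Salem}: if $\lambda>1$ is not a Pisot number, then
\begin{equation}\label{e:salem}
\prod_{m\geq1}\cos(\lambda^{-m}x)\to0\qquad\text{as }|x|\to\infty .
\end{equation}
Pisot numbers are algebraic integers, so this applies to every rational $\lambda>1$ that is not an integer.

\begin{theorem}[Failure of Maxwell's rule]\label{t:AC}
For each $\alpha\in(0,1)$ there exist an even $K$ with $\int(1+|r|)^\alpha|K(r)|\dd r<\infty$, a smooth potential $W$ with nondegenerate local minima at $\pm2$, and a solution $u\in C_b^\infty$ of \eqref{e:AC}, such that
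\[
\lim_{x\to\pm\infty}u(x)=\pm2,\qquad W(2)\neq W(-2).
\]
\end{theorem}

\begin{proof}
We arrange that $1-\widehat K$ vanishes on a Cantor set and has a locally integrable reciprocal. Adding a decaying solution of the linear equation to an odd front will then unbalance the potential.

\emph{Step 1: a function vanishing on a Cantor set.} Fix a rational $\lambda\notin\Z$ with $\lambda>6^{1/(1-\alpha)}$. Let $\nu$ be the law of $\sum_{m\geq1}\pm\lambda^{-m}$ with independent fair signs, so that $\widehat\nu$ is the product in \eqref{e:salem}. The $2^m$ sums $\sum_{l=1}^m\pm\lambda^{-l}$ form a set $E_m$, with $E_0=\{0\}$. Its points are at least $2\lambda^{-m}$ apart, and $\supp\nu$ lies within $\lambda^{-m}/2$ of it. Set $\varrho=3/\lambda$ and
\[
b_m(t)=\sum_{e\in E_m}\zeta\big(2\lambda^m(t-e)\big),\qquad\Psi=(1-\varrho)\sum_{m\geq0}\varrho^m(1-b_m).
\]
Then $0\leq b_m\leq1$. The function $\Psi$ is even and continuous, vanishes on $\supp\nu$, and equals $1$ outside $[-1,1]$. The inverse Fourier transform of $b_m$ has norm at most $C2^m\lambda^{\alpha m}$ in the convolution algebra $L^1_\alpha=L^1((1+|r|)^\alpha\dd r)$. Since $2\varrho\lambda^\alpha<1$, the inverse transform of $1-\Psi$ lies in $L^1_\alpha$.

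For $t\in[-1,1]$, let $m(t)$ be the first index at which $b_m(t)=0$. Then $\Psi(t)\geq(1-\varrho)\varrho^{m(t)}$, and the set $\{m(t)\geq m\}$ has measure at most $2^m\lambda^{1-m}$. Hence
\begin{equation}\label{e:recip}
\int_{-1}^1\frac{\mathrm dt}{\Psi(t)}\leq\frac\lambda{1-\varrho}\sum_{m\geq0}\Big(\frac23\Big)^m<\infty .
\end{equation}

\emph{Step 2: the kernel.} Let $K_0$ be the exponential kernel with $\widehat K_0=1/(2+k^2)$. For $0<\delta<1/2$ put $\Psi_\delta(k)=\Psi((|k|-1)/\delta)$, and define $K$ by
\[
1-\widehat K=(1-\widehat K_0)\Psi_\delta .
\]
Then $K$ is real and even, $\kappa_0=1/2$, and $K\in L^1_\alpha$ by Step 1.

\emph{Step 3: the profile.} Let $\Theta$ be smooth, odd, and nondecreasing, with $\Theta=1$ on $[1,\infty)$. The function $U=\Theta+\frac12e^{-|\cdot|}*\Theta$ is odd, has positive derivative, tends to $\pm2$, and solves $U-K_0*U=\Theta$. Define $V$ and $u_0$ by
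\[
\widehat V(k)=\Big(\frac1{\Psi_\delta(k)}-1\Big)\frac{\widehat{U'}(k)}{ik},\qquad u_0(x)=\int\cos\big((1+\delta t)x\big)\dd\nu(t)=\widehat\nu(\delta x)\cos x .
\]
The function $\widehat V$ is supported in $\frac12\leq|k|\leq\frac32$, and $\|\widehat V\|_{L^1}\leq C\delta$ by \eqref{e:recip}. So $V\in C_b^\infty$ is real and odd, vanishes at infinity, and satisfies $\|V\|_{C^1_b}\leq C\delta$. The function $u_0\in C_b^\infty$ is even and vanishes at infinity by \eqref{e:salem}. It is positive on $[-1,1]$, because $3/2<\pi/2$.

Since $\widehat K=1$ on $\pm(1+\delta\supp\nu)$, we have $K*u_0=u_0$. The odd functions $V-K*V$ and $(K-K_0)*U$ are equal, because their derivatives have the same Fourier transform, $(1-\widehat K_0)(1-\Psi_\delta)\widehat{U'}$. Therefore
\[
u:=U+V+\delta u_0\qquad\text{satisfies}\qquad u-K*u=\Theta,\qquad\|u-U\|_{C_b^1}\leq C\delta ,
\]
and $u\to\pm2$ as $x\to\pm\infty$.

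\emph{Step 4: the potential.} We read off $W$ from the profile; compare \cite{DDV} for fractional layers. For small $\delta$ we have $u'>0$ on $[-2,2]$ and $-2<u(-1)<u(1)<2$. Moreover, $u(x)>u(1)$ for $x\geq2$ and $u(x)<u(-1)$ for $x\leq-2$. Hence there is a smooth $f$, equal to $-1$ below $u(-1)$ and to $1$ above $u(1)$, with $f(u(x))=\Theta(x)$ for all $x$. Let $W'(t)=t/2-f(t)$. Then $u$ solves \eqref{e:AC}, $W'(\pm2)=0$, and $W''(\pm2)=1/2$. Finally, since $U+V$ is odd and $\Theta'$ is even,
\[
W(2)-W(-2)=-\int_{-2}^2f(t)\dd t=\int_{-2}^2tf'(t)\dd t=\int_{-1}^1u\,\Theta'\dd x=\delta\int_{-1}^1u_0\,\Theta'\dd x>0 .\qedhere
\]
\end{proof}

The symbol of this kernel is H\"older continuous with exponent $\alpha$, and it is smooth outside a compact set. The Lipschitz condition in Theorem \ref{t:maxwell} therefore cannot be replaced by any H\"older condition.

\section{Discussion}
We have characterized the kernels for which Noether's theorem holds for all Lagrangians of the form \eqref{e:action}. The criterion measures smoothness of the symbol, and it is weaker for translations than for general symmetries. We close with three questions that our arguments do not settle.

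\paragraph{Smaller classes of Lagrangians.}
A particular equation may have conserved quantities even if its kernel is not admissible. Our counterexample \eqref{e:L} is uniformly convex in $v$. The proof also works with the square omitted, and the Lagrangian then has the form $E(u,v)+\frac12S(u)\cdot n$ used in \cite[Section 3]{BS}. Admissibility is thus necessary in each of these two classes. We do not know whether it is necessary in their intersection.

\paragraph{Fronts.}
Theorems \ref{t:maxwell} and \ref{t:AC} locate the threshold for Maxwell's rule in the scales of moments and of H\"older symbols. We have not shown that every kernel violating the Lipschitz condition admits a smooth front between states of different energy.

\paragraph{Regularity.}
Theorem \ref{t:sharp} concerns smooth solutions. If $K$ is a measure and $\nabla^2_vL$ is invertible, this is no restriction, since solving \eqref{e:EL} for $u''$ shows that $C^2_b$ solutions of a smooth system lie in $C_b^\infty$. In general, the index $N$ in Theorem \ref{t:noether} gives a sufficient number of derivatives, which we do not claim to be the smallest.

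\end{document}
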